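# Petersen's theorem in linear time, with weights, and single strips on surfaces of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic linear-time algorithm that finds a perfect matching in any bridgeless cubic graph. Given arbitrary real edge weights, it finds one of at most a third of the total weight. Consequently, every closed triangulated surface with n triangles can be subdivided in linear time into a single cyclic strip of fewer than 4n/3 triangles.

## 1. Introduction

Gopi and Eppstein [8] subdivide a closed surface with n triangles into a single strip of fewer than 3n/2 triangles. Their algorithm takes linear time on the sphere and O(n log³n log log n) time in general. Its only superlinear step is finding the perfect matching that Petersen's theorem guarantees in the bridgeless cubic dual graph.

**Previous results.** Linear-time algorithms for Petersen's theorem were known for bipartite graphs [14] and planar graphs [1]. For general bridgeless cubic graphs, the successive bounds were:

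- O(n log⁴n), by Biedl, Bose, Demaine and Lubiw [1];
- O(n log²n), by Diks and Stańczyk [3];
- O(n log n), by Gawrychowski and Wasylkiewicz [7].

The last is the best bound I know. The recent maximum-cardinality matching algorithm for general graphs [13] is randomized and takes n^{1+o(1)} time on cubic graphs.

Many applications need a stronger consequence of Edmonds' theorem [5]: some perfect matching has at most a third of the total edge weight. Such a matching has been obtained by solving a general minimum-weight matching problem. This takes O(n^{3/2} log(nW)) time for integer weights bounded by W [4].

**New results.** We solve both problems in optimal time.

**Theorem 1.** Let G be a connected bridgeless cubic multigraph with n vertices, real edge weights w, and a root vertex r. In deterministic O(n) time one can find perfect matchings M₁, M₂, M₃, one through each edge at r, with

w(M₁) + w(M₂) + w(M₃) ≤ w(E).

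In particular, one of them has weight at most w(E)/3.

The model is the word RAM. Weights are only added, subtracted and compared, at unit cost.

**Theorem 2.** Each of the following can be found in deterministic O(n) time.

1. A 2-factor with at most (n+4)/6 cycles in a connected bridgeless cubic multigraph on n vertices.
2. A subdivision of a connected closed surface with n triangles into one cyclic strip of at most (4n−2)/3 triangles, adding only edge midpoints.
3. A spanning closed walk of length at most (4n−2)/3 in a 2-connected subcubic graph on n vertices.

The size bounds in parts 1 and 3 are known [2, 11], and were obtained there using weighted matching. The running time is new. For tours, [7] obtains 3n/2 in O(n log n) time in cubic graphs, and [16] obtains 5n/4 in O(n²) time in simple cubic graphs. We also raise the lower bound of [8] for single strips from 39n/37 to 11n/9 when the topology is unrestricted.

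The constants hidden in O(n) are very large, and I make no claim of practicality.

**Method.** The algorithms of [1, 3, 7] for general bridgeless cubic graphs remove two vertices at a time, using a dynamic data structure to avoid creating a bridge. We remove a constant fraction of the graph at once.

The basic operation deletes alternate edges of an even cycle and doubles the others, as in Schrijver's bipartite algorithm [14]. In a nonbipartite graph this can create bridges. Most of the proof is devoted to finding linearly many changes that together create none.

## 2. Reduction to one shrinking step

Write δ(S) for the set of edges leaving S. In a cubic graph, |δ(S)| ≡ |S| (mod 2). A graph, possibly disconnected, is *bridgeless* if no cut has size exactly one. A *digon* is a pair of vertices joined by at least two edges.

A connected cubic graph is *prime* if it is 3-edge-connected and every cut with at least two vertices on each side has at least four edges. A prime graph with at least six vertices is simple and triangle-free.

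We use three facts.

**(A)** In a subcubic graph, two distinct cycles with a common vertex share an edge. Their union contains three internally disjoint paths with the same ends, and hence an even cycle. In particular, the cycles of a subcubic graph with no even cycle are pairwise vertex-disjoint.

**(B)** (Edmonds [5].) Suppose x ≥ 0, x(δ(v)) = 1 for all vertices v, and x(δ(S)) ≥ 1 for all sets S of odd size. Then x is a convex combination of incidence vectors of perfect matchings.

**(C)** (See Nadara, Radecki, Smulewicz and Sokołowski [12].) The 3-edge-connected components of a 2-edge-connected graph, and the cactus of its 2-edge-cuts, can be computed in deterministic linear time. So can all 3-edge-cuts of a 3-edge-connected graph and the tree representing them.

Call a triple as in Theorem 1 a *solution*. Solutions exist: apply (B) to x = 1/3, and take the lightest perfect matching through each edge at r.

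**Lemma 3.** Let G be connected, bridgeless and cubic, with n vertices and d digons. With O(n) additional work, finding a solution reduces to finding solutions in prime graphs of orders nᵢ, where Σ(nᵢ−2) ≤ n−2d.

*Proof.* We describe how to split along a cut δ(S) with r ∉ S.

Suppose δ(S) = {aa′, bb′}, with a, b ∈ S. Solve G[S]+ab with root a, giving the new edge weight w(aa′)+w(bb′). Let c₁ be the weight of the matching through the new edge, and let c₀ be the smaller weight of the other two matchings. Then solve G−S+a′b′, giving its new edge weight c₁−c₀. Each of its three matchings extends to G at extra cost c₀. The total is at most

w(E(G−S)) + c₁ + 2c₀ ≤ w(E).

Suppose δ(S) = {e₁, e₂, e₃}. Contract the complement of S to a root and solve the resulting graph. Let cᵢ be the weight of the matching through eᵢ. Then solve G/S with weight cᵢ on eᵢ. This graph has total weight at most w(E), and its perfect matchings extend to G with unchanged weight.

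By (C), we can split along all 2-cuts, and then all nontrivial 3-cuts, in linear time. The resulting graphs are prime. We solve them from the leaves of the decomposition toward r, and assemble the three matchings in the opposite order.

Splitting along a 3-cut preserves Σ(nᵢ−2). Thus this sum equals n minus twice the number of 3-edge-connected components. Every digon is such a component. ∎

A *reduction* of G is a weighted bridgeless cubic graph G′, with n′ ≤ n vertices, such that solutions for its components yield a solution for G in O(n) time. The component containing r is rooted at r, and the others are rooted arbitrarily. The *gain* is n−n′+2d, where d counts the digons of G′.

**Proposition 4.** There are constants ε > 0 and n₀ such that, for every prime instance with n ≥ n₀, a reduction with gain at least εn can be found in O(n) time.

*Proof of Theorem 1 from Proposition 4.* Apply Lemma 3. Solve prime instances smaller than n₀ by exhaustive search. For each larger one, apply Proposition 4, apply Lemma 3 to the components, and recurse. Increasing n₀ if necessary, the new instances satisfy

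Σ(nᵢ−2) ≤ (1−ε)n ≤ (1−ε/2)(n−2).

Charge two-vertex instances to the call that created them. The work per level then decreases geometrically. ∎

The recursion has depth O(log n). In our constructions, the total absolute weight of an instance grows by at most a constant factor per level. Integer weights therefore need only O(log n) extra bits.

Sections 3–6 prove Proposition 4. **Throughout them, G is prime and n is sufficiently large.**

## 3. Safe cycles

Given nonnegative integers y(e) with y(δ(v)) = 3 at every vertex, let G_y contain y(e) copies of each edge e. If G_y is bridgeless, y = 1 on δ(r), and w·y ≤ w(E), then G_y is a reduction.

To *switch* an even cycle, delete alternate edges and double the others. One of its two switches does not increase the total weight, and we always choose that one. Switching a cycle of length ℓ creates ℓ/2 digons. An even cycle is *safe* if both of its switches leave the graph bridgeless.

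**Lemma 5.** Let G′ arise by switching disjoint even cycles. Let S be inclusion-minimal among sets left by exactly one edge of G′. Then G[S] is connected. If G[S] has no even cycle, it contains an induced odd cycle D such that all but one of the |D| ≥ 5 edges of δ_G(D) were deleted.

*Proof.* Let e be the edge of G′ leaving S. Minimality makes G′[S] connected. It also makes G′[S] bridgeless, since the side of a bridge not incident with e would be a smaller choice for S.

Every vertex has degree at least two in G[S]. Indeed, suppose v has only one neighbour v′ in S. Then vv′ is doubled, and the third edge at v in G′ is e. The third edge at v′ is then a bridge of G′[S], a contradiction.

Suppose G[S] has no even cycle. By (A), its cycles are induced and disjoint. Contracting them gives a tree whose leaves all represent cycles. If this tree has one node, take D = G[S]. Otherwise take a leaf cycle not incident with e. ∎

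The next proof uses an extremal choice of the kind Thomassen and Toft [15] used for nonseparating cycles.

**Lemma 6.** Suppose |X| ≥ 2, G[X] is 2-edge-connected, and G−X contains an even cycle. Then G−X contains a safe cycle. If G−X has bounded size, one can be found in constant time.

*Proof.* Enlarge X to be maximal subject to the hypotheses. Let C be a shortest even cycle of G−X, and suppose some switch of C has a bridge.

Call S ⊆ V∖X *bad* if exactly one edge leaves it after this switch. Bad sets exist, because G[X] is unchanged and lies on one side of every cut of size one.

*Every bad set contains an even cycle of G.* Otherwise, apply Lemma 5 to a minimal bad subset, obtaining D. Since C uses an even number of edges of δ(D), it uses exactly the |D|−1 deleted ones. Thus C−V(D) consists of at least two paths. Each has at least two vertices, because deleted edges are not adjacent.

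Take one such path P. One of the two arcs of the odd cycle D closes P into an even cycle. Its length is at most

|V(P)| + |D| < |V(P)| + 2 + (|D|−1) ≤ |C|.

This contradicts the choice of C and proves the claim.

Now let S be a minimal bad set, with surviving boundary edge e. Each component of G−X−S has at most one edge to X. Otherwise we could add an ear to X while avoiding the even cycle in S.

There are at least four edges in δ(X). None is deleted, so at most one ends in S. Hence at least three components of G−X−S have exactly one edge to X. Each is also adjacent to S, since G is bridgeless.

One of these components, say P, is not incident with e. Then P is bad, so it contains an even cycle. But two of the other components, together with the connected set S, contain an ear of X avoiding P. This contradicts maximality.

Finally, since G[X] is 2-edge-connected, safety can be tested in G/X. When that graph has bounded size, exhaustive search takes constant time. ∎

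## 4. Tubes

Fix L = 40. A *tube* is a sequence A₁, …, A_L of disjoint nonempty connected vertex sets such that:

- consecutive sets are adjacent;
- for 1 < i < L, every edge leaving Aᵢ ends in Aᵢ₋₁ or Aᵢ₊₁.

Its *interior* is A₂ ∪ … ∪ A₃₉. Its *graph* H consists of the edges within these forty sets and between consecutive ones.

**Lemma 7.** For fixed γ > 0, given γn disjoint tubes, a reduction with gain Ω(n) can be found in O(n) time.

*Proof.* Discard the tubes with more than 2/γ vertices, and any tube containing r. There remain Ω(n) tubes. In each we find, in constant time, a reduction of positive gain that changes only the interior and has two properties:

(a) performed alone, it leaves G bridgeless;

(b) A₁ ∪ A_L remains in one component of the modified tube graph.

These changes can all be made together. Suppose the result has a cut consisting of one edge e. Consider any tube whose modified graph does not contain e. By (b), its first and last sets lie on the same side of the cut. Move its whole interior to that side and undo its change. The cut is still {e}. After doing this for all such tubes, at most one change remains, contradicting (a).

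It remains to treat one tube. A *cross-cut* is a subset S of the tube that contains A₁ and avoids A_L. Its *order* is |δ_H(S)|.

**Case 1: the interior contains a 4-cycle v₁v₂v₃v₄.** We use a weighted form of a familiar replacement (compare [9]).

Let eᵢ be the third edge at vᵢ, and put wᵢ = w(vᵢvᵢ₊₁), with indices modulo 4. Label the cycle so that w₁+w₃ ≥ w₂+w₄. Replace it by an edge ab of weight w₂+w₄. Attach e₁, e₃ to a and e₂, e₄ to b. Add

w₃, 0, w₄, w₁−w₄

to the weights of e₁, e₂, e₃, e₄, respectively. The total weight is unchanged.

A perfect matching of the new graph uses either ab or a pair eᵢ, eᵢ₊₁. In the first case, replace ab by v₂v₃ and v₄v₁. In the second, add vᵢ₊₂vᵢ₊₃. The resulting matching of G is no heavier.

Only ab could be a new bridge, and that would make {e₁, e₃} a cut of G. This proves (a), and (b) is clear.

**Case 2: Case 1 fails, and there are cross-cuts S ⊂ S′ of order at most two with |S′∖S| ≥ 4.** Choose them with B = S′∖S as small as possible.

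By primality, δ(B) consists of exactly two edges l₁, l₂ to S and two edges l′₁, l′₂ leaving S′. So |B| is even. If |B| = 4, then G[B] is triangle-free with four edges, and hence is a 4-cycle. Thus |B| ≥ 6.

Form a cubic graph G_B from G[B] by attaching l₁, l₂ to a new vertex a, attaching l′₁, l′₂ to a new vertex b, and adding ab.

*Every nontrivial odd cut of G_B has at least five edges.* If a and b are on the same side, this follows from primality of G. Otherwise the cut divides B into nonempty even sets B₁ and B₂, with B₁ on the side of a. If it has at most three edges, then S ∪ B₁ is a cross-cut of order at most two. Minimality gives |B₁| = |B₂| = 2, a contradiction.

The cycle rank of G[B] is at least |B|/2−1 > |B|/5. By (A), G[B] has an even cycle. Let z alternate between +1 and −1 on it and vanish elsewhere. For small η > 0, fact (B) shows that each of x = 1/3 ± ηz is the mean of a random perfect matching of G_B.

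Fix one sign, and let pᵢⱼ be the probability that this matching contains lᵢ and l′ⱼ. The row and column sums of (pᵢⱼ) are 1/3, so p₁₁ = p₂₂ and p₁₂ = p₂₁. Let π be the identity permutation with probability 3p₁₁, and the transposition otherwise. Draw three matchings, conditioned respectively on containing

ab; l₁ and l′_{π(1)}; l₂ and l′_{π(2)}.

The sum y of their incidence vectors has mean 3x and equals 1 on the five edges at a and b. The graph (G_B)_y is 3-edge-colourable, and hence bridgeless.

Now choose the sign uniformly at random. Then y has mean **1** but is not always **1**. Conditioned on y ≠ **1**, its mean is still **1**. So some such y ≠ **1** does not increase the weight of G[B]. Find one by exhaustive search and extend it by 1 to the rest of G. It creates a digon.

To prove (a), note that G−B is 2-edge-connected. Otherwise it splits into two sets whose boundaries in G total at most six edges. Both would be single vertices, which is impossible for large n. Contracting G−B in G_y gives the bridgeless graph (G_B)_y/ab, so G_y is bridgeless.

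To prove (b), note that H[S] is connected: a component missing A₁ would have at most two boundary edges in G. Likewise H−S′ is connected. They remain joined through B, because ab is not a bridge of (G_B)_y.

**Case 3: neither earlier case applies.** For i = 1 or i = 24, every cross-cut containing A₁, …, Aᵢ and avoiding Aᵢ₊₁₆, …, A_L has order at least three. Otherwise we would be in Case 2. Fix such an i.

At least three edges join the connected sets Aᵢ and Aᵢ₊₁. All edges between these sets therefore lie in one 2-edge-connected subgraph J of G[Aᵢ ∪ Aᵢ₊₁]. Define J′ similarly from Aᵢ₊₁₅ and Aᵢ₊₁₆. Put

Y = (Aᵢ₊₁ ∪ … ∪ Aᵢ₊₁₅) ∖ (V(J) ∪ V(J′)).

Every edge leaving Y ends in J or J′.

Let k be the maximum number of edge-disjoint J–J′ paths with inner vertices in Y. By Menger's theorem, k ≥ 3. Choose min(k,4) such paths and call them *rails*. Their interiors are disjoint, since G is cubic.

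Each of the thirteen sets Aᵢ₊₂, …, Aᵢ₊₁₄ meets every rail. Each therefore contains a path joining two different rails and otherwise avoiding all rails. There are at most six pairs of rails, so three of these paths join the same pair. By (A), Y contains an even cycle C₀ avoiding the other rails.

There are two edge-disjoint J–J′ paths in G−V(C₀). If k ≥ 4, use the two spare rails. If k = 3, use the spare rail and a path in G−Y. The latter exists, because otherwise Menger's cut would be a nontrivial 3-cut of G.

Consider a cut of size at most one in G−V(C₀). Both J and J′ lie wholly on the same side. The vertices on the other side that are outside Y have at most one boundary edge in G, so there are none. Hence V∖Y lies in one 2-edge-connected component X of G−V(C₀).

Compute X in constant time by contracting V∖Y. Lemma 6 gives a safe cycle outside X, which we switch. This gives (a). A spare rail has both ends in X and therefore lies in X. It is unchanged, which gives (b). ∎

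## 5. Many disjoint even cycles

A nontree edge *covers* the tree edges on its fundamental cycle. For any constant c, we can list c covering edges for every tree edge (or all of them, if there are fewer) in linear time. To do so, number the vertices in preorder. Working upward, keep for each subtree the c edges leaving it toward the smallest numbers and the c toward the largest.

**Lemma 8.** For fixed α > 0, given m ≥ αn disjoint even cycles, a reduction with gain Ω(n) can be found in O(n) time.

*Proof.* We find either many tubes, or a 2-edge-connected subgraph that avoids many of the cycles and is close to every vertex.

**Step 1: a tree with many leaves.** Grow the cycles into a partition of V into m connected *cells*, each containing one given cycle. Let Q be the simple adjacency graph of the cells. Let k count its nodes of degree other than two, and let p count the components induced by its degree-two nodes.

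If k+p ≤ m/(2L), the degree-two nodes contain at least (m−k)/L−p ≥ m/(2L) disjoint paths of L nodes. These give tubes, and Lemma 7 applies. So assume k+p > m/(2L).

Greedily choose a maximal family of disjoint K₁,₃ subgraphs of Q, say j of them. Every remaining node of degree at least three is adjacent to this family. Attach it by one edge, and extend the resulting forest to a spanning tree.

Let k₃ count the nodes of degree at least three in Q. The forest has j components and at least max(3j, k₃−4j) leaves. A tree has 2+Σ max(deg−2,0) leaves. So the number ℓ of leaves of the spanning tree satisfies

ℓ ≥ max(j, k₃−6j) ≥ k₃/7.

All degree-one nodes of Q are also leaves, so ℓ ≥ k/8.

At most k of the p degree-two paths lie in the tree together with both end edges. Each other one contains a leaf, so ℓ ≥ p−k. Combining the bounds gives

ℓ ≥ (k+p)/17 ≥ λn, where λ = α/(34L).

Expand this tree to a spanning tree T of G, using a spanning tree in each cell, and root T in a nonleaf cell. At least λn/2 leaf cells have at most 2/λ vertices. Call them *pendant*. Each is a full rooted subtree of T.

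**Step 2: a 2-edge-connected subgraph.** Put s = ⌈32L/λ⌉. Let K₀ be the subtree of vertices whose rooted subtree has more than s vertices. It avoids the pendant cells and has at most n/s+1 leaves. Each component of T−V(K₀) has at most s vertices.

Partition the edges of K₀ into at most 3n/s paths, called *segments*, of length at most s and with all inner vertices of degree two in K₀. The *region* of a segment consists of its inner vertices and the components of T−V(K₀) attached to them. Regions are disjoint and have at most s(s+1) vertices.

Cover each segment greedily. Take its first uncovered edge, choose a covering edge that reaches farthest along the segment, and repeat. If this uses q covering edges, it identifies q segment edges no two of which have a common covering edge.

This takes constant time per segment. A relevant edge either has an end in the region or covers the whole segment. The lists above, with c = 3s(s+1)+1, reveal an edge of the second kind if one exists.

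If q > L, delete the q identified edges from T. The components are linearly ordered, and no edge of G joins nonconsecutive ones. Thus the region contains a tube. If this happens for at least n/s² segments, apply Lemma 7.

Otherwise we have chosen at most 3Ln/s+n/s ≤ 4Ln/s covering edges. Let K be the union of their fundamental cycles. It contains K₀ and is 2-edge-connected. A pendant cell meets K only if it contains an end of a chosen edge. Hence at least λn/4 pendant cells avoid K.

**Step 3: distant safe cycles.** The cycles in these cells have bounded size. Greedily select Ω(n) of them at mutual distance greater than 10s, and at distance greater than 2s from r.

For a selected cycle C₀, let X be the 2-edge-connected component of G−V(C₀) containing K. We claim that V∖X lies within distance 2s of C₀.

A component Y of G−V(C₀)−X has at most one edge to X, and so is adjacent to C₀. The tree path from a vertex of Y to K has length at most s. It either meets C₀ or uses that one edge. All vertices of the second kind lie in a single component of T−V(K), so there are at most s of them. Since Y is connected, the claim follows.

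We can therefore compute X in constant time, by contracting K together with all vertices farther than 2s from C₀. Lemma 6 gives a safe cycle outside X. The safe cycles obtained in this way avoid K and r, and have mutual distance greater than 6s. Switch them all.

Suppose the result has a bridge. Then some connected set S disjoint from K has exactly one surviving boundary edge. The tree path from a vertex of S to K leaves S through that edge or through a deleted edge. As before, all but at most s vertices of S lie within distance s of a switched cycle.

The spacing now implies that S meets at most one switched cycle. So S has a boundary of size one after at most one switch, contradicting safety. ∎

## 6. Few short even cycles

**Lemma 9.** There are constants g and h with the following property. Given a set F of at most n/h vertices meeting every even cycle of length at most 2g, a reduction with gain Ω(n) can be found in O(n) time.

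*Proof.* Choose positive integers ρ and h such that

(4ρ+2)² ((4/5)^ρ + 4/h) ≤ 1/100,

and put b = h^{2ρ+1}. Step 3 gives a constant c > 0 depending only on b. Put σ = ⌈2/c⌉ and g = 16b²σ. For a graph H, write ex(H) = |E(H)|−|V(H)|.

**Step 1: a small subgraph close to every vertex.** Suppose a ball of radius ρ avoids F. It has fewer than 2g vertices, so it contains no even cycle. By (A), its cycles are disjoint, and they have length at least five. For its concentric balls Bᵢ with i < ρ, this gives

3|Bᵢ| ≤ 2|E(G[Bᵢ₊₁])| ≤ (12/5)|Bᵢ₊₁|.

The ball therefore has at least (5/4)^ρ vertices.

Choose a maximal set N of vertices at mutual distance greater than 2ρ. Their radius-ρ balls are disjoint, so |N| ≤ (4/5)^ρ n+|F|.

By (A), the cycles of G−F of length at most g are pairwise disjoint. Take as *terminals* the vertices of N ∪ F ∪ {r}, together with one vertex from each such cycle longer than h. The number t of terminals is at most ((4/5)^ρ+4/h)n.

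Extend a breadth-first forest rooted at the terminals to a spanning tree. The forest has depth at most 2ρ, so the minimal subtree containing the terminals has at most (4ρ+1)t edges. For each of these edges, add the fundamental cycle of one covering edge. Each addition contributes at most 4ρ vertices.

We obtain a 2-edge-connected subgraph K with at most n/100 vertices. It contains all terminals, and every vertex is within distance 2ρ of it.

**Step 2: a quotient of large girth.** All cycles of G−V(K) of length at most g are odd, disjoint, and of length at most h. Contract them and grow a breadth-first forest from K. Remove K from the forest and undo the contractions. Call the vertex sets of the resulting components *pieces*.

Each piece is connected, is adjacent to K, and has at most b vertices. It contains no even cycle. Every cycle of G−V(K) of length at most g lies inside one piece.

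Let Q be obtained from G−V(K) by contracting the pieces and discarding their internal edges. Its maximum degree is at most 3b. A cycle of length j in Q lifts to a cycle of length at most bj that is not inside a piece. Hence Q has girth greater than g/b = 16bσ.

The pieces contain at most n/5 cycles in total, so

ex(Q) ≥ n/2 − 2|V(K)| − n/5 ≥ n/4.

**Step 3: separating the branch nodes.** We construct an induced subgraph U of Q. Its nodes of degree at least three will be called *branch nodes*.

Each node of Q is fresh, accepted or rejected, and initially all are fresh. The accepted nodes induce U. While a fresh node exists, perform the following phase.

1. Accept a fresh node.
2. While some accepted node u has degree at most one in U, accept a fresh neighbour of u if there is one. Otherwise reject u.
3. Let the *group* of this phase be the branch nodes that were not branch nodes when it began. Reject all fresh nodes within Q-distance five of this group.

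Each node changes status at most twice, so this takes linear time. After each phase, every node of U has degree at least two. Nodes that survive a phase are therefore never rejected later.

*Different groups have distance at least five.* Each new branch node was fresh at the start of its phase, or was adjacent to a node that was. Fresh nodes have distance at least six from all earlier groups.

*Each group has at most 12b nodes.* Consider the sum of max(2−deg_U(u),0) over accepted nodes u. It is at most two after instruction 1, and never increases during instruction 2. It strictly decreases whenever instruction 2 accepts a node with at least two accepted neighbours. Only these acceptances, and the first acceptance of the phase, can create branch nodes. There are at most three of them, each affecting at most 3b+1 nodes.

Let β be the final number of branch nodes. Since all degrees are at least two, ex(U) ≥ β/2.

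For another bound, track ex on the subgraph induced by fresh and accepted nodes. A rejection in instruction 2 does not decrease it. Instruction 3 decreases it by at most c₁β in total, where c₁ = (3b)⁷. Hence ex(U) ≥ n/4−c₁β. Together these bounds give

ex(U) ≥ cn, where c = 1/(4+8c₁).

**Step 4: even cycles.** Choose a spanning tree of each piece in U. For a piece of degree two in U, choose a tree containing a shortest path within the piece between the ends of its two U-edges. Lift cycles of U to G through these trees.

Partition U into connected clusters of between σ and 4bσ nodes. To do this, repeatedly cut a lowest subtree with at least σ nodes from a spanning forest, and merge each remainder into an adjacent cluster. Every component is large enough, since it contains a cycle.

By the girth bound, each cluster induces a tree. There are κ ≤ n/σ ≤ cn/2 clusters and ex(U)+κ edges between clusters.

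Each cluster expands to a tree in G. Properly 2-colour these trees one at a time. Choose each colouring so that at least half of the edges to earlier clusters have differently coloured ends. Discard the monochromatic edges between clusters.

This leaves a subgraph U′ of U in which every cycle lifts to an even cycle, and

ex(U′) ≥ (ex(U)−κ)/2 ≥ cn/4.

Now grow a path in U′. Whenever it closes a cycle, record the cycle and delete its nodes. Whenever its last node has degree at most one, delete that node. Start a new path when necessary. This exhausts U′ in linear time.

Only deleting recorded nodes can decrease ex, by at most 3b each. So the recorded cycles contain at least cn/(12b) nodes. Let W be the union of their lifts. It consists of disjoint even cycles of total length Ω(n), avoids K and hence r, and meets each piece in at most one path.

**Step 5: switching all cycles of W creates no bridge.** Suppose otherwise. Since K is unchanged, there is a minimal set S, disjoint from K, left by exactly one edge e after the switches. Let P₀ be the piece containing the end of e in S.

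Every piece P ≠ P₀ that meets S also meets W. Otherwise P is still connected and joined to K without using e.

We claim that every piece meeting S is P₀, a neighbour of P₀ in Q, or a branch node of U. Suppose P is a counterexample. Then e has no end in P, and P has degree two in U. The path π in which W meets P is a shortest path of G[P], and so is induced.

An edge leaving P that is not in W leads to K or to a piece outside U. That piece is not P₀. In either case the edge ends outside S. On the other hand, an edge not in W that is incident with S ∩ P has both ends in S. Consequently, every such edge stays inside S ∩ P.

It follows that S contains a vertex of P outside π, since the third edge at a vertex of S ∩ V(π) leads to one. Let Y be its component in G[P]−V(π). Then Y ⊆ S, and all edges leaving Y end on π. There are at least three of them. By (A), P contains an even cycle, a contradiction. This proves the claim.

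By Lemma 5, the pieces meeting S induce a connected subgraph of Q. This subgraph meets at most one group, since two groups connected through P₀ and its neighbours would have distance at most four. It therefore has at most 12b+3b+1 ≤ 16b nodes. By the girth bound it is a tree.

Thus every cycle of G[S] lies in one piece, and is odd. Lemma 5 gives an odd cycle D in one piece with at least four edges of δ(D) in W. The single path of W in this piece must leave D and return to it. By (A), the piece contains an even cycle, a contradiction.

Switching W is therefore a reduction with gain Ω(n). ∎

*Proof of Proposition 4.* Take g and h from Lemma 9. Greedily find a maximal family of disjoint even cycles of length at most 2g. This takes linear time, since degrees and lengths are bounded. If the family has at least n/(2gh) cycles, apply Lemma 8. Otherwise its vertex set satisfies the hypothesis of Lemma 9. ∎

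This completes the proof of Theorem 1.

## 7. Strips and tours

*Proof of Theorem 2.*

(1) A connected bridgeless cubic graph has no cut vertex. In linear time, order its vertices so that every vertex other than the first and last has both an earlier and a later neighbour [6].

Counting edges shows that exactly n/2−1 vertices have just one edge to an earlier vertex. Let N be the set of these edges. By Theorem 1, we can find a perfect matching M with |M ∩ N| ≤ (n−2)/6.

Consider the earliest vertex of a cycle of G−M. Either it is first in the whole order, or its unique backward edge lies in M ∩ N. So there are at most 1+(n−2)/6 cycles.

(2) Apply (1) to the dual graph. Gopi and Eppstein [8] merge the k cycles of a dual 2-factor in linear time, by splitting k−1 matched pairs of triangles at the midpoints of their common edges. The result is one cyclic strip with n+2(k−1) ≤ (4n−2)/3 triangles.

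(3) The claim is trivial for a cycle. Otherwise suppress the degree-two vertices, and let p(e) count those suppressed into e. Define N as in (1). Give e weight p(e)+2 if e ∈ N, and weight p(e) otherwise. The total weight is n−2, so Theorem 1 gives a perfect matching M of weight at most (n−2)/3.

The complement of M lifts to k ≤ 1+|M ∩ N| cycles, missing p(M) vertices. Connect these cycles and vertices by doubled edges forming a tree on them. An Euler tour of the result has length

n + p(M) + 2(k−1) ≤ n + w(M) ≤ (4n−2)/3. ∎

The following lower bound uses the Petersen-graph substitution that Lukoťka and Mazák [10] use for tours.

**Proposition 10.** For infinitely many n, there is a closed simplicial surface with n triangles such that every subdivision forming a single strip has at least 11n/9−4 triangles.

*Proof.* The dual of the six-vertex triangulation of the projective plane is the Petersen graph. Remove one triangle from this triangulation. Substitute a copy of the remaining nine-triangle complex for each face of a triangulated sphere with m faces. Then n = 9m.

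A strip in a subdivision projects to a spanning walk of the dual graph. Let F be the set of edges this walk uses an odd number of times.

In a copy containing neither end of the walk, all degrees in F are zero or two, and F uses zero or two of the three boundary edges. Since the Petersen graph is not Hamiltonian, the copy contains a whole component of (V,F), possibly a single vertex. Counting also the component containing the start of the walk, there are at least m−1 components.

The walk connects these components, so it uses at least m−2 edges a positive even number of times. Each corresponding edge of the surface contains a new vertex. By Euler's formula, each new vertex adds two triangles. ∎

These surfaces are nonorientable. The exact worst-case ratio for single strips, now between 11/9 and 4/3, is not determined here.

## References

1. T. Biedl, P. Bose, E. Demaine, A. Lubiw. Efficient algorithms for Petersen's matching theorem. *J. Algorithms* 38 (2001).
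2. S. Boyd, R. Sitters, S. van der Ster, L. Stougie. The traveling salesman problem on cubic and subcubic graphs. *Math. Program.* 144 (2014). arXiv:1107.1052.
3. K. Diks, P. Stańczyk. Perfect matching for biconnected cubic graphs in O(n log²n) time. *SOFSEM* 2010.
4. R. Duan, S. Pettie, H.-H. Su. Scaling algorithms for weighted matching in general graphs. *ACM Trans. Algorithms* 14 (2018).
5. J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *J. Res. Nat. Bur. Standards* 69B (1965).
6. S. Even, R. E. Tarjan. Computing an st-numbering. *Theoret. Comput. Sci.* 2 (1976).
7. P. Gawrychowski, M. Wasylkiewicz. Finding perfect matchings in bridgeless cubic multigraphs without dynamic (2-)connectivity. arXiv:2405.03856 (2024).
8. M. Gopi, D. Eppstein. Single-strip triangulation of manifolds with arbitrary topology. arXiv:cs/0405036 (2004).
9. J. Karp, R. Ravi. A 9/7-approximation algorithm for graphic TSP in cubic bipartite graphs. *APPROX* 2014.
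10. R. Lukoťka, J. Mazák. Simple cubic graphs with no short traveling salesman tour. *Discrete Appl. Math.* 244 (2018).
11. T. Mömke, O. Svensson. Removing and adding edges for the traveling salesman problem. *J. ACM* 63 (2016).
12. W. Nadara, M. Radecki, M. Smulewicz, M. Sokołowski. Determining 4-edge-connected components in linear time. arXiv:2105.01699 (2021).
13. OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, github.com/openai/math (2026).
14. A. Schrijver. Bipartite edge coloring in O(Δm) time. *SIAM J. Comput.* 28 (1998).
15. C. Thomassen, B. Toft. Non-separating induced cycles in graphs. *J. Combin. Theory Ser. B* 31 (1981).
16. M. Wigal, Y. Yoo, X. Yu. Approximating TSP walks in subcubic graphs. *J. Combin. Theory Ser. B* 158 (2023). Corrected version: arXiv:2112.06278.
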